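\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cT}{{\cal T}}
\newcommand{\s}[1]{\boxed{#1}}

\title{Minimal Markov Bases for Arbitrary\\ Two-way Subtable Sum Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $R\times C$ contingency tables in which the row sums, the column sums and the sum over a set $S$ of cells are fixed. Hara, Takemura and Yoshida characterized the sets $S$ for which basic moves of degree two form a Markov basis. We determine all minimal Markov bases for every $S$. Apart from sums of at most two basic moves, the only moves needed come from chordless cycles in the bipartite graphs of $S$ and its complement. This gives the exact Markov degree for each $S$ and the sharp bound $\max\{4,\min(R,C)\}$. Moreover, if the subtable sum lies strictly between the extreme values allowed by the margins, then sums of at most two basic moves connect the fiber, except for one type of fiber with four elements.
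\end{abstract}

\section{Introduction}

A Markov basis allows a conditional test of a log-linear model to be carried out by a random walk on the tables with a given sufficient statistic. By \citet{DS}, finding such a basis amounts to finding binomial generators of a toric ideal. Explicit generators are available only for special classes of models.

This article concerns the \emph{two-way subtable sum problem} of \citet{HTY}. Here the sufficient statistic consists of the row sums, the column sums and the sum $x(S)$ over a set $S$ of cells, so the model adds one interaction parameter to independence. The main theorem of \citet{HTY} states that the basic moves preserving $x(S)$ form a Markov basis if and only if neither $S$ nor $S^c$ contains the pattern
\[
\cP=\begin{pmatrix}1&0&0\\0&1&0\end{pmatrix}
\]
or its transpose $\cP^t$, up to permutations of rows and columns. The structure of Markov bases for the other sets $S$ was left open there.

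\citet{OH} showed that the same condition characterizes normality and the existence of a quadratic Gr\"obner basis. Outside this class, Markov bases of degree at most four were found for diagonal $S$ by \citet{HTYdiag} and for block diagonal $S$ by \citet{OT}. The latter paper also treats some models with several subtables, and \citet{AH} treat change-point models with structural zeros. We know of no earlier description for general $S$.

A fiber with $x(S)=0$ is a fiber of a table with structural zeros. For such tables the minimal Markov basis is given by chordless cycles \citep{OHbip,AT}. Thus two kinds of higher moves are to be expected.

\begin{example}
In the following two moves the cells of $S$ are boxed.
\[
\begin{array}{|ccc|}\hline
\s{1}&1&-2\\ -1&\s{-1}&2\\ \hline
\end{array}
\qquad\qquad
\begin{array}{|ccccc|}\hline
1&-1&\s0&\s0&\s0\\
\s0&1&-1&\s0&\s0\\
\s0&\s0&1&-1&\s0\\
\s0&\s0&\s0&1&-1\\
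-1&\s0&\s0&\s0&1\\ \hline
\end{array}
\]
Each is the difference of the only two tables in a fiber, so it belongs to every Markov basis. The first is the sum of two basic moves, one of which raises $x(S)$ while the other lowers it. The second runs along a chordless cycle of $S^c$.
\end{example}

We show that moves of these two kinds, together with the moves of one exceptional $4\times4$ fiber, form a Markov basis for every $S$. We also list all fibers that contribute to a minimal Markov basis. The theorem of \citet{HTY} follows from the list and is not used in its proof. Finally we show that long cycles are needed only when $x(S)$ is as small or as large as the margins permit.

The proofs regard a table as a perfect matching of a two-colored complete bipartite graph with a prescribed number of edges of each color. The existence of such matchings was settled by \citet{Kar}; see also \citet{YMS}. Our question is their connectivity, and we do not rely on those results.

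Section \ref{sec:prelim} fixes notation and passes from tables to matchings. Section \ref{sec:main} states and proves the classification. Section \ref{sec:interior} treats fibers with a non-extreme subtable sum, and Section \ref{sec:remarks} contains some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Subtable sums and minimal Markov bases}

Let $X=\{x_{ij}\}$ be an $R\times C$ table of nonnegative integers with margins $x_{i+}$ and $x_{+j}$, and put $x(S)=\sum_{(i,j)\in S}x_{ij}$. A \emph{fiber} is the set of all tables with given margins and given $x(S)$. Its \emph{degree} is the total count of any of its tables. A \emph{move} for $S$ is an integer table $Z$ whose margins and sum over $S$ vanish. Its positive and negative parts $Z^+$ and $Z^-$ lie in one fiber, whose degree is called the degree of $Z$.

A finite set $\cB=-\cB$ of moves \emph{connects} a fiber if any two of its tables are joined by a sequence of tables in the fiber with successive differences in $\cB$. It is a \emph{Markov basis} if it connects every fiber. Minimality refers to inclusion among such sets.

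A \emph{basic move} has entries $1$ at $(i,j),(i',j')$, entries $-1$ at $(i,j'),(i',j)$, and zeros elsewhere, where $i\ne i'$ and $j\ne j'$. It need not preserve $x(S)$. Put
\begin{align*}
\cB_0(S)&=\{\text{basic moves that are moves for }S\},\\
\cB_1(S)&=\{\text{nonzero moves for $S$ that are sums of at most two basic moves}\}.
\end{align*}

Join two tables of a fiber when their supports intersect, and call the connected components the \emph{classes} of the fiber. The following criterion is due to \citet{TA}.

\begin{lemma}\label{lem:classes}
A finite set $\cB=-\cB$ of moves is a Markov basis if and only if, in every fiber $\cF$, the pairs $\{Z^+,Z^-\}\subset\cF$ with $Z\in\cB$ join the classes of $\cF$ into a connected graph. Hence a minimal Markov basis is obtained precisely by choosing, in each fiber, pairs of tables that join its classes into a tree.
\end{lemma}

\begin{proof}
A step by $Z$ between different classes joins tables with disjoint supports, and these must be $Z^-$ and $Z^+$. This gives necessity. Sufficiency follows by induction on the degree, since two tables with a common cell can be connected after one unit is subtracted from that cell.
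\end{proof}

The fibers of degree at most two with more than one class are exactly the sets $\{Z^+,Z^-\}$ with $Z\in\cB_0(S)$. So only degrees $N\ge3$ need to be studied.

\subsection{Reduction to matchings}

The \emph{pattern} of $S$ is its $R\times C$ indicator matrix. Given a fiber of degree $N$, take $x_{i+}$ copies of row $i$ and $x_{+j}$ copies of column $j$ of the pattern. This produces an $N\times N$ zero-one matrix $W$. With $k=x(S)$, we call $(W,k)$ the \emph{expansion} of the fiber. Two pairs are \emph{equivalent} if they are related by permutations of rows and columns, transposition, and \emph{complementation} $(W,k)\mapsto(J-W,N-k)$, where $J$ is the matrix of ones.

A \emph{block} is a submatrix on any sets of rows and columns. A \emph{matching} of a square matrix is a set of cells with exactly one cell in each row and column. The \emph{weight} $w$ of a cell is its entry, and the weight of a set of cells is the sum of their entries. Let $F_k$ be the set of matchings of $W$ of weight $k$. We write $\sim$ for the equivalence relation on $F_k$ generated by having a common cell.

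A \emph{switch} replaces two cells $(u,v),(u',v')$ of a matching by $(u,v'),(u',v)$. Its \emph{value} is the resulting change of weight. The value is $\pm2$ exactly when the $2\times2$ block involved is \emph{crossing}, that is, has zeros on one diagonal and ones on the other. It is $\pm1$ exactly when the block is \emph{odd}, that is, has an odd number of ones.

Identifying copies of rows and of columns maps $F_k$ onto the fiber. It maps a switch to a basic move or to zero.

\begin{lemma}\label{lem:lift}
For $N\ge3$ this map induces a bijection between the $\sim$-classes of $F_k$ and the classes of the fiber.
\end{lemma}

\begin{proof}
Two matchings with the same image are related by a permutation of copies. An interchange of two copies acts as a switch of value zero and keeps $N-2\ge1$ cells, so the two matchings are $\sim$-equivalent. It remains to note that two tables have intersecting supports if and only if they have preimages with a common cell.
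\end{proof}

We also view rows and columns as the vertices, and cells as the edges, of a complete bipartite graph. The union of two disjoint matchings is then a disjoint union of cycles. The \emph{order} of a cycle is the number of its rows. Its \emph{chords} are the other cells of the block spanned by its rows and columns.

\section{Markov bases for an arbitrary subtable}\label{sec:main}

For $n\ge3$ let $H_n$ be the $n\times n$ matrix with zeros at $(i,i)$ and $(i,i+1)$, indices modulo $n$, and ones elsewhere. A block of the pattern of $S$ is \emph{cyclic of order $n$} if it equals $H_n$ or $J-H_n$ after rows and columns are permuted. Cyclic blocks are the blocks spanned by chordless cycles of length $2n$ in the bipartite graphs with edge sets $S^c$ and $S$. A \emph{loop} is a move with entries alternately $1$ and $-1$ along such a cycle. Let $\cL(S)$ be the set of loops of order at least four.

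Order four is special. Both $H_4$ and $J-H_4$ can be rearranged as
\begin{equation}\label{eq:H4}
\left(\begin{array}{cc|cc}
0&1&0&1\\ 1&0&1&0\\ \hline 0&1&1&0\\ 1&0&0&1
\end{array}\right),
\end{equation}
and this matrix has exactly four matchings of weight two (Section \ref{sub:list}). Let $\cE(S)$ consist of the differences of two distinct such matchings, regarded as tables, in any cyclic block of order four.

\begin{theorem}\label{th:basis}
For every $S$, the set $\cB_1(S)\cup\cL(S)\cup\cE(S)$ is a Markov basis.
\end{theorem}

Each move $Z$ in Figure \ref{fig:list} determines the fiber of $Z^+$, and hence an expansion, which we denote by the same name as the move. In view of Lemma \ref{lem:classes}, the next theorem determines all minimal Markov bases.

\begin{figure}[htbp]
\centering
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
\begin{array}{|ccc|}\hline \s1&0&-1\\ 0&\s{-1}&1\\ -1&1&\s0\\ \hline\end{array}&
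\begin{array}{|ccc|}\hline \s1&0&-1\\ 0&\s{-1}&1\\ -1&1&0\\ \hline\end{array}&
\begin{array}{|ccc|}\hline \s1&\s0&-1\\ \s{-1}&1&\s0\\ 0&-1&1\\ \hline\end{array}\\
\cT_1&\cT_2&\cT_3\\[2ex]
\begin{array}{|ccc|}\hline \s1&1&-2\\ -1&\s{-1}&2\\ \hline\end{array}&
\begin{array}{|cccc|}\hline \s1&1&-1&\s{-1}\\ -1&\s{-1}&1&\s1\\ \hline\end{array}&
\begin{array}{|ccc|}\hline \s1&-1&0\\ -1&2&\s{-1}\\ 0&\s{-1}&\s1\\ \hline\end{array}\\
\cQ_1&\cQ_2&\cQ_3
\end{array}
\]
\[
\begin{array}{c@{\qquad}c}
\begin{array}{|cccc|}\hline \s1&-1&\s{-1}&1\\ -1&1&\s0&\s0\\ \s0&\s0&1&-1\\ \hline\end{array}&
\begin{array}{|cccc|}\hline \s1&-1&\s0&\s0\\ -1&1&\s0&\s0\\ \s0&\s0&1&\s{-1}\\ \s0&\s0&-1&1\\ \hline\end{array}\\
\cQ_4&\cQ_5
\end{array}
\]
\caption{Moves of degree three and four. The cells of $S$ are boxed.}
\label{fig:list}
\end{figure}

\begin{theorem}\label{th:list}
A fiber of degree at least three has more than one class if and only if its expansion is equivalent to one of
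\[
(H_n,0)\ \ (n\ge3),\qquad (H_4,2),\qquad \cT_1,\ \cT_2,\ \cT_3,\qquad \cQ_1,\dots,\cQ_5 .
\]
The number of classes is four for $(H_4,2)$, three for $\cT_1$, and two in all other cases.
\end{theorem}

Let $\ell(S)$ be the largest order of a cyclic block, or $0$ if there is none.

\begin{corollary}\label{cor:degree}
\textup{(i)} If neither $S$ nor $S^c$ contains $\cP$ or $\cP^t$, then $\cB_0(S)$ is a Markov basis. Otherwise the largest degree in any minimal Markov basis is exactly $\max\{4,\ell(S)\}$.

\textup{(ii)} $\cB_1(S)$ is a Markov basis if and only if $\ell(S)\le3$.
\end{corollary}

In particular, moves of degree at most $\max\{4,\min(R,C)\}$ always suffice. This bound is attained for all $R,C\ge2$ other than $R=C=2$.

Section \ref{sub:list} checks the listed fibers, and Section \ref{sub:switch} prepares two lemmas on switches. Sections \ref{sub:several} and \ref{sub:single} deal with pairs of matchings that form several cycles and a single cycle, respectively. Section \ref{sub:small} settles degrees three and four and completes the proofs.

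\subsection{The listed fibers}\label{sub:list}

\begin{proposition}\label{prop:list}
The fibers in Theorem \ref{th:list} have the stated numbers of classes.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lift} it is enough to treat one fiber for each expansion. The matchings of weight zero in $H_n$ are the two alternate halves of a cycle.

In \eqref{eq:H4} all four corner blocks are crossing. We have $w(i,j)\equiv i+j \pmod 2$, except in the lower right block, where $w(i,j)\equiv i+j+1$. So a matching with one cell in each corner block has odd weight. Any other matching lies in two opposite corner blocks, and it has weight two when it uses the zeros of one and the ones of the other. This gives four pairwise disjoint matchings.

Inspection of the six matchings of a $3\times3$ matrix gives three pairwise disjoint matchings for $\cT_1$, and two for each of $\cT_2$ and $\cT_3$.

For each $\cQ_i$ we check that the fiber is $\{Z^+,Z^-\}$. For $\cQ_1$ and $\cQ_2$ the condition on $x(S)$ reduces to $x_{11}=x_{12}$, and the common value $0$ or $1$ determines the table. For $\cQ_3$ it reduces to $x_{11}=x_{13}+x_{31}+x_{33}$. So either $x_{11}=x_{33}=1$ or all four corners vanish, and again the table is determined. For $\cQ_4$ it reduces to $x_{21}+x_{33}=1+x_{24}+x_{32}$. So rows $2$ and $3$ use either the columns $(1,4)$ or the columns $(2,3)$. For $\cQ_5$ a table that uses the off-diagonal corner blocks has $x(S)\ge2$, and just two of the four remaining tables have $x(S)=1$.
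\end{proof}

\subsection{Values of switches}\label{sub:switch}

Let $\sigma,\tau$ be disjoint matchings and let $f\in\tau$. The \emph{neighbors} $f',f''$ of $f$ are the cells of $\sigma$ in its row and its column. Switching them brings in $f$ and one more cell $\bar f$. Denote the resulting matching by $\sigma^f$, and put
\[
\delta(f)=w(f)+w(\bar f)-w(f')-w(f''),\qquad \gamma(f)=2w(f)-w(f')-w(f'').
\]
Thus $\delta(f)$ is the value of the switch. The word $w(f')w(f)w(f'')$, up to reversal, is the \emph{type} of $f$. The possibilities are as follows.
\begin{equation}\label{eq:types}
\begin{array}{c|cccccc}
\text{type}&010&011&000&111&001&101\\ \hline
\gamma&2&1&0&0&-1&-2\\
\delta&1,2&0,1&0,1&-1,0&-1,0&-2,-1
\end{array}
\end{equation}
For a cycle $\Gamma$ of $\sigma\cup\tau$ put $\Delta(\Gamma)=w(\tau\cap\Gamma)-w(\sigma\cap\Gamma)$. Then
\begin{equation}\label{eq:gamma}
\sum_{f\in\tau\cap\Gamma}\gamma(f)=2\Delta(\Gamma).
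\end{equation}
Two cells of $\tau$ are \emph{separated} if they have no common neighbor. In that case their switches can be made together.

\begin{lemma}\label{lem:one}
Let $\sigma,\tau\in F_k$ restrict to matchings $\alpha,\beta$ of a square block $V\ne W$ of order $n\ge3$, with $|w(\beta)-w(\alpha)|=1$. If $\alpha$ and $\beta$ form a single cycle, or if $n=3$, then $\sigma\sim\tau$.
\end{lemma}

\begin{proof}
Let $w(\beta)=w(\alpha)+1$ and suppose $\sigma\not\sim\tau$. Then $\alpha$ and $\beta$ are disjoint, so they form a single cycle also when $n=3$. Replacing $\alpha$ in $\sigma$, or $\beta$ in $\tau$, by a matching of $V$ of the same weight does not change the class. Hence no matching of $V$ that meets both $\alpha$ and $\beta$ has weight $w(\alpha)$ or $w(\beta)$.

Some row contains cells $e\in\alpha$ and $f\in\beta$ with $w(e)=0$ and $w(f)=1$. The switch $\alpha\to\alpha^f$ has nonnegative value, and $\alpha^f$ meets both $\alpha$ and $\beta$. So the value is $2$, and both neighbors of $f$ have weight $0$. Similarly the switch $\beta\to\beta^e$ has value $-2$, and both neighbors of $e$ have weight $1$. The same argument applies to the next pair of adjacent cells. Going round the cycle we obtain $w(\alpha)=0$ and $w(\beta)=n$, a contradiction.
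\end{proof}

Fix a crossing block $K$. For a cell $e$ outside its rows and columns, let $K+e$ be the $3\times3$ block spanned by $K$ and $e$. The two matchings of $K+e$ through $e$ have weights $w(e)$ and $w(e)+2$. Call $e$ \emph{active} if $K+e$ has a matching of weight $w(e)+1$.

\begin{lemma}\label{lem:active}
Every odd $2\times2$ block outside the rows and columns of $K$ contains an active cell.
\end{lemma}

\begin{proof}
Place $K$ in rows and columns $1,2$, with zeros on its diagonal. For $e=(i,j)$ put $p_s=w(s,j)$ and $q_s=w(i,s)$, $s=1,2$. The matchings of $K+e$ that avoid $e$ have weights
\[
p_1+q_1,\qquad p_2+q_2,\qquad p_1+q_2+1,\qquad p_2+q_1+1 .
\]
So an inactive cell satisfies one of
\[
w(e)=0,\ \ (p_1,p_2)=(q_1,q_2)\ne(0,0);\qquad
w(e)=1,\ \ (p_1,p_2)=(q_2,q_1)\ne(1,1).
\]
In both cases $p_1+p_2=q_1+q_2$. If all cells of a $2\times2$ block are inactive, this sum therefore has the same value for all four. If the value is $0$ or $2$, the block is constant. If it is $1$, then $w(i,j)\equiv w(i,1)+w(1,j)\pmod2$ on the block. In neither case is the block odd.
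\end{proof}

\subsection{Matchings that form several cycles}\label{sub:several}

\begin{proposition}\label{prop:several}
Let $N\ge5$. If $\sigma,\tau\in F_k$ do not form a single cycle, then $\sigma\sim\tau$.
\end{proposition}

\begin{proof}
Suppose $\sigma\not\sim\tau$. Then $\sigma$ and $\tau$ are disjoint, their union has at least two cycles, and no member of $F_k$ meets both. Replacing $\sigma$ by $\tau$ on one cycle shows that $\Delta(\Gamma)\ne0$ for every cycle $\Gamma$. The numbers $\Delta(\Gamma)$ add up to zero. The matching $\sigma^f$ meets both $\sigma$ and $\tau$. Since $N\ge5$, so does the matching obtained by making the switches of two separated cells. Hence
\begin{equation}\label{eq:nonzero}
\delta(f)\ne0,\qquad \delta(f)+\delta(g)\ne0\quad\text{for separated }f,g\in\tau .
\end{equation}

Call $f\in\tau\cap\Gamma$ \emph{rising} if $\Delta(\Gamma)>0$ and $\delta(f)>0$, and \emph{falling} if $\Delta(\Gamma)<0$ and $\delta(f)<0$. By \eqref{eq:types}--\eqref{eq:nonzero}, every cycle contains a rising or a falling cell, so both kinds occur. A rising and a falling cell are separated, and so they have different values of $|\delta|$. Complementation reverses all signs. We may therefore assume that some rising cell $g$ has $\delta(g)=2$. Then every falling cell has $\delta=-1$.

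Let $K$ be the crossing block of the switch of $g$. Its zeros $K^0$ lie in $\sigma$, and its ones $K^1$ include $g$. Let $W'$ be the block on the remaining rows and columns. It has the matching $\sigma'=\sigma\setminus K^0$ of weight $k$, and it contains the blocks of all cycles with $\Delta<0$. For a matching $\nu$ of $W'$ we have
\[
K^0\cup\nu\sim\sigma\ \text{ if }w(\nu)=k,\qquad K^1\cup\nu\sim\tau\ \text{ if }w(\nu)=k-2 .
\]
Call a cell of $W'$ \emph{upper} if it lies in a matching of $W'$ of weight $k$, and \emph{lower} if it lies in one of weight $k-2$. No cell is both.

\medskip\noindent
\emph{Step 1. If a matching $\mu$ of $W'$ of weight $k-1$ contains an upper and a lower cell, then all its cells are inactive.}

Suppose $e\in\mu$ is active. A matching of $K+e$ of weight $w(e)+1$, together with $\mu\setminus\{e\}$, gives some $\rho\in F_k$. Let $e'\in\mu$ lie in a matching $\nu$ of $W'$ of weight $k$. If $e'\ne e$, then $\rho$ meets $K^0\cup\nu$. If $e'=e$, then Lemma \ref{lem:one} applies to $\rho$ and $K^0\cup\nu$ with $V=K+e$. In either case $\rho\sim\sigma$. The lower cell gives $\rho\sim\tau$ in the same way, a contradiction.

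\medskip\noindent
\emph{Step 2. No two falling cells are separated.}

Otherwise, making none, one or both of their switches in $\sigma'$ gives matchings of weights $k,k-1,k-1,k-2$. Each of the middle two meets the first and the last, so its cells are inactive by Step 1. Together these two matchings cover the odd block of either switch. This contradicts Lemma \ref{lem:active}.

\medskip\noindent
\emph{Step 3. There is only one cycle $\Gamma$ with $\Delta(\Gamma)<0$. It has order three, and the zeros of its block are exactly the cells of $\tau\cap\Gamma$.}

Uniqueness follows from Step 2. Let $n$ be the order of $\Gamma$. If $\Delta(\Gamma)=-1$, there is just one other cycle, and it has $\Delta=1$. One of the two cycles has order at least three, so Lemma \ref{lem:one} gives $\sigma\sim\tau$. Hence $\Delta(\Gamma)\le-2$. This excludes $n=2$, because then $\Delta(\Gamma)=\delta(f)=-1$ for a falling cell $f$.

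Suppose $n\ge4$. By Step 2 there are at most two falling cells. Every cell of $\tau\cap\Gamma$ with $\gamma<0$ is falling, and the sum in \eqref{eq:gamma} is at most $-4$. So there are two consecutive falling cells of type $101$, and $\gamma=0$ on the rest of $\tau\cap\Gamma$. The next cell of $\tau$ along $\Gamma$ has a neighbor of weight $1$, so it has type $111$. By \eqref{eq:types} and \eqref{eq:nonzero} it is a third falling cell, which is impossible. Hence $n=3$.

Suppose $\Delta(\Gamma)=-2$. Replacing $\sigma$ by $\tau$ on $\Gamma$ turns $\sigma'$ into a matching $\nu$ of weight $k-2$. Each of the three matchings $\sigma^f\setminus K^0$, $f\in\tau\cap\Gamma$, is one switch away from both $\sigma'$ and $\nu$. So its weight is between $k-2$ and $k$. It contains an upper and a lower cell, so its weight is $k-1$, and its cells are inactive by Step 1. These three matchings cover the block of $\Gamma$, which contains the odd block of a falling cell. This contradicts Lemma \ref{lem:active}.

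Thus $\Delta(\Gamma)=-3$. All three cells $f\in\tau\cap\Gamma$ have type $101$ and $\delta(f)=-1$. So the three chords $\bar f$ have weight $1$, as asserted.

\medskip\noindent
\emph{Step 4. The remaining case.}

Interchange the roles of $\sigma$ and $\tau$. By Step 3 the cells of $\sigma\cap\Gamma$ are now rising with $\delta=2$, so Steps 1--3 apply again. It follows that $N=6$ and $k=3$. After relabeling, the blocks of $W$ on $\{1,2,3\}$ and on $\{4,5,6\}$ both have zeros on the diagonal and ones elsewhere. Moreover $(4,4)\in\tau$ and $(5,6)\in\sigma$.

Consider matchings that contain $(4,4)$, $(5,6)$, $(i,5)$ and $(6,j)$, where $i,j\le3$. Their remaining two cells lie in the first block. These two cells can have total weight $1$ or $2$ if $i\ne j$, and total weight $0$ if $i=j$. If $w(i,5)+w(6,j)\le1$ for some $i\ne j$, we can therefore reach weight $3$. Otherwise $w(i,5)=w(6,j)=1$ for all $i,j\le3$, and we reach weight $3$ with $i=j$. So a member of $F_k$ meets both $\sigma$ and $\tau$, a contradiction.
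\end{proof}

\subsection{Matchings that form a single cycle}\label{sub:single}

Let $N\ge3$, and let $\sigma\not\sim\tau$ in $F_k$ form a single cycle $\Gamma$. We use the usual row and column potentials of the assignment problem. Since $w(\sigma)=w(\tau)$, there is an integer \emph{height} $h$ on the rows $u$ and columns $v$ such that
\[
h(v)-h(u)=2w(u,v)-1\qquad\text{for all }(u,v)\in\Gamma .
\]
The height changes by $\pm1$ at each step along $\Gamma$, so rows and columns have heights of opposite parities. For an arbitrary cell put
\[
\tilde w(u,v)=w(u,v)-\tfrac12\{h(v)-h(u)+1\}.
\]
Then $\tilde w$ vanishes on $\Gamma$, and $w(\rho)=k+\tilde w(\rho)$ for every matching $\rho$.

Deleting the two ends of a chord from $\Gamma$ leaves two paths. One is matched by cells of $\sigma$ and the other by cells of $\tau$. Adding the chord gives a matching that meets both $\sigma$ and $\tau$, so $\tilde w\ne0$ on every chord. In particular, for a chord $(u,v)$,
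\begin{equation}\label{eq:chord}
\begin{array}{lcl}
h(v)=h(u)-1&\Longrightarrow& w(u,v)=1,\quad \tilde w(u,v)=1,\\
h(v)=h(u)+1&\Longrightarrow& w(u,v)=0,\quad \tilde w(u,v)=-1.
\end{array}
\end{equation}
If $h$ takes only two values, then all cells of $\Gamma$ have one weight and all chords have the other. In that case $(W,k)$ is equivalent to $(H_N,0)$.

\begin{proposition}\label{prop:single}
Let $N\ge4$, and let $\sigma\not\sim\tau$ in $F_k$ form a single cycle. Then $(W,k)$ is equivalent to $(H_N,0)$ or $(H_4,2)$, or $F_k$ contains two inequivalent matchings that do not form a single cycle.
\end{proposition}

\begin{proof}
We may assume that $h$ takes at least three values. Let $t$ be a value strictly between the minimum and the maximum. Call four vertices $a,b,a',b'$ \emph{good} if they occur in this order in one of the two directions round $\Gamma$, if $ab$ and $a'b'$ are chords, and if
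\[
h(a)=h(a')=t,\qquad \{h(b),h(b')\}=\{t-1,t+1\}.
\]

Suppose such vertices exist. The arcs from $a$ to $b$ and from $a'$ to $b'$ begin and end with cells of the same matching, say $\tau$. Match the interior vertices of these two arcs by cells of $\sigma$, and those of the other two arcs by cells of $\tau$. Add the two chords. By \eqref{eq:chord} the resulting matching $\rho$ lies in $F_k$. It meets $\sigma$, so $\rho\not\sim\tau$. Both $\rho$ and $\tau$ match the vertices of the arc from $a$ to $b$ among themselves, so they do not form a single cycle. This is the last alternative of the proposition. From now on assume that there are no good vertices for any $t$.

The vertices of height $t$ cut $\Gamma$ into arcs, at least one above $t$ and at least one below. Suppose one of these arcs has length at least four. Say it runs above $t$ from $a$ to $a'$; the other case is symmetric. Its first and last interior vertices $b_1,b_2$ have height $t+1$, and $ab_2$ and $a'b_1$ are chords. Take a vertex $b'$ of height $t-1$. Since neither $a,b_2,a',b'$ nor $a',b_1,a,b'$ is good, $b'$ is adjacent on $\Gamma$ to both $a$ and $a'$. So $\Gamma$ consists of the long arc and the path $a'b'a$. We conclude that, whenever a long arc exists, $t$ is attained exactly twice and one of $t\pm1$ is an extreme value of $h$ attained exactly once.

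If $h$ takes at least four values, a long arc exists for every intermediate $t$. With five or more values we can choose $t$ so that neither of $t\pm1$ is extreme, a contradiction. With four values we get $2N=1+2+2+1$, contrary to $N\ge4$.

So $h$ takes three values. After transposing if necessary, all rows have the middle height and each column is \emph{high} or \emph{low}. Suppose a high column $b$ and a low column $b'$ are not consecutive in the cyclic order of the columns. Let $a$ be the row following $b'$ and $a'$ the row following $b$. Then $a,b,a',b'$ is good, which has been excluded. Hence every high column is consecutive to every low column. This forces $N=4$, with the columns alternately high and low, and $k=2$.

Write $\Gamma=v_1u_1v_2u_2v_3u_3v_4u_4$ with $v_1$ and $v_3$ high. By \eqref{eq:chord}, the zeros of $v_1,v_2,v_3,v_4$ lie in the rows $\{u_2,u_3\}$, $\{u_1,u_2\}$, $\{u_4,u_1\}$, $\{u_3,u_4\}$, respectively. So $(W,k)$ is equivalent to $(H_4,2)$.
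\end{proof}

\subsection{Degrees three and four}\label{sub:small}

\begin{lemma}\label{lem:three}
If $N=3$ and $F_k$ has more than one class, then $(W,k)$ is equivalent to $(H_3,0)$, $\cT_1$, $\cT_2$ or $\cT_3$.
\end{lemma}

\begin{proof}
Two inequivalent matchings form a hexagon, so \eqref{eq:chord} applies. Two heights give $(H_3,0)$. With three heights we may assume, after transposition and complementation, that there are one high and two low columns. Then \eqref{eq:chord} determines all three chords and gives $\cT_3$.

With four heights, the heights round the hexagon are $0,1,2,3,2,1$, up to a constant. After complementation if necessary, the two cells of the hexagon joining heights $1$ and $2$ have weight $1$, and the other four have weight $0$. By \eqref{eq:chord} the two chords joining heights $1$ and $2$ have weight $0$. The weight of the third chord then gives $\cT_1$ or $\cT_2$.
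\end{proof}

\begin{lemma}\label{lem:four}
If $N=4$ and $\sigma\not\sim\tau$ in $F_k$ form two cycles, then $(W,k)$ is equivalent to $(H_4,2)$ or to one of $\cQ_1,\dots,\cQ_5$.
\end{lemma}

\begin{proof}
Write $ij$ for the cell $(i,j)$. We may assume that $\sigma=\{11,22,33,44\}$, $\tau=\{12,21,34,43\}$ and
\[
W=\begin{pmatrix}U&P\\P'&U'\end{pmatrix},\qquad
P=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
P'=\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}.
\]
The switches of $\sigma$ in $U$ and $U'$ have opposite nonzero values. So the two blocks are both crossing or both odd. Up to complementation and relabeling there are three cases for $(U,U',k)$:
\[
\text{I: }\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right),\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right),2;\qquad
\text{II: }\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right),\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right),1;\qquad
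\text{III: }\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right),\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right),2.
\]
Choose a cell of $U$ and a cell of $U'$, one from $\sigma$ and the other from $\tau$. They extend to a matching by one cell of $P$ and one of $P'$, and this matching cannot have weight $k$. The following table gives the value that is thus forbidden for the sum of the two added entries.
\[
\begin{array}{c|cccccccc}
\text{cells}&11,34&11,43&22,34&22,43&12,33&12,44&21,33&21,44\\
\text{sum}&c+d'&d+b'&a+c'&b+a'&d+c'&c+a'&b+d'&a+b'\\ \hline
\text{I}&2&2&2&2&0&0&0&0\\
\text{II}&-1&0&0&1&1&1&1&1\\
\text{III}&0&0&1&1&2&1&2&1
\end{array}
\]
Also, the matchings
\begin{equation}\label{eq:link}
\{13,22,31,44\},\qquad\{12,24,31,43\}
\end{equation}
cannot both have weight $k$, since they would link $\sigma$ to $\tau$.

In Case I the table gives $a=d=1-b'=1-c'$ and $b=c=1-a'=1-d'$. If $a=b$, both matchings in \eqref{eq:link} have weight $2$. So $a\ne b$. Then the zeros of $W$ form a cycle of length eight, and we have $(H_4,2)$.

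In Cases II and III the table gives, respectively,
\[
W=\begin{pmatrix}1&0&a&b\\0&0&b&d\\b&a&0&1\\d&b&0&0\end{pmatrix}\ \text{ with }a+d\ge1,
\qquad
W=\begin{pmatrix}1&0&a&b\\0&0&b&1-a\\b&a&0&1\\a&1-b&1&1\end{pmatrix}.
\]
In Case II, transposing and then interchanging the indices $3$ and $4$ exchanges $a$ and $d$. So we may take $a=1$. The choice $(b,d)=(0,1)$ is excluded by \eqref{eq:link}. The choices $(0,0)$, $(1,0)$ and $(1,1)$ give the transpose of $\cQ_1$, the transpose of $\cQ_4$, and $\cQ_5$, respectively.

In Case III, the choices $(a,b)=(0,1)$ and $(1,0)$ give $\cQ_2$ and its transpose. The choices $(0,0)$ and $(1,1)$ give $\cQ_3$ and its complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:list}]
Proposition \ref{prop:list} gives one direction. By Lemma \ref{lem:lift}, the other follows from Lemma \ref{lem:three} for $N=3$, from Proposition \ref{prop:single} and Lemma \ref{lem:four} for $N=4$, and from Propositions \ref{prop:several} and \ref{prop:single} for $N\ge5$.
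\end{proof}

\begin{proof}[Proof of Theorem \ref{th:basis}]
We apply Lemma \ref{lem:classes} to the fibers with more than one class. Any two matchings of a matrix of order at most three differ by at most two switches. For $\cQ_1,\dots,\cQ_5$, the two classes contain the matchings $\sigma$ and $\tau$ of Lemma \ref{lem:four}, which differ by two switches. In all these cases the classes are joined by $\cB_1(S)$. Finally, $H_n$ has no repeated rows or columns. So a fiber with expansion equivalent to $(H_n,0)$ or $(H_4,2)$ has unit margins on a cyclic block. For $n\ge4$ its classes are joined by $\cL(S)$ or $\cE(S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
Each $H_n$ and each pattern in Figure \ref{fig:list} contains $\cP$ or its complement. It appears in the first two rows, except for $\cQ_5$, where it appears in rows $2$ and $3$. Since $\cP$ has distinct rows and distinct columns, it occurs in an expansion only if it occurs in the pattern of $S$. This proves the first assertion of (i). Conversely, an occurrence of $\cP$ or $\cP^t$ in $S$ or $S^c$ gives a fiber of type $\cQ_1$, and a cyclic block of order $n$ gives one of type $(H_n,0)$. The rest of (i) now follows from Theorem \ref{th:list}.

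Sufficiency in (ii) follows from Theorem \ref{th:basis}. For necessity, a loop of order $n\ge4$ belongs to every Markov basis and has rank $n-1\ge3$ as a matrix. Members of $\cB_1(S)$ have rank at most two.
\end{proof}

\section{Fibers with a non-extreme subtable sum}\label{sec:interior}

For given margins let $k_{\min}$ and $k_{\max}$ be the smallest and the largest possible values of $x(S)$. These are also the extreme weights of matchings of $W$.

\begin{theorem}\label{th:interior}
If $k_{\min}<x(S)<k_{\max}$, then $\cB_1(S)$ connects the fiber, unless its expansion is equivalent to $(H_4,2)$.
\end{theorem}

The exception is necessary. In \eqref{eq:H4}, a matching of weight two in the diagonal corner blocks and one in the off-diagonal corner blocks form a single cycle, so their difference has rank three.

For the proof, regard matchings as tables with unit margins for the pattern $W$. Write $\sigma\approx\tau$ if they are connected in $F_k$ by the set $\cB_1$ of this pattern. Their images are then connected by $\cB_1(S)$. Two members of $F_k$ that differ by at most two switches are $\approx$-equivalent. We apply Theorem \ref{th:basis} to $W$ and to its blocks. In particular:
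\begin{equation}\label{eq:weightone}
\text{all matchings of weight one in a $4\times4$ matrix are $\approx$-equivalent,}
\end{equation}
because no move of $\cL$ or $\cE$ applies to them. It remains to replace the steps by $\cE$ and $\cL$ in $F_k$.

\begin{lemma}\label{lem:E}
If $N\ge5$ and $\sigma,\tau\in F_k$ differ by a move of $\cE$, then $\sigma\approx\tau$.
\end{lemma}

\begin{proof}
Let $H$ be the cyclic block, arranged as in \eqref{eq:H4}. Choose a common cell $e=(u,v)$ of $\sigma$ and $\tau$ outside $H$, and keep all other outside cells fixed. We may thus assume $N=5$ and, after complementation, $w(e)=0$ and $k=2$.

Call a cell of $H$ \emph{diagonal} or \emph{off-diagonal} according to its corner block. The four matchings of $H$ of weight two fall into a diagonal pair and an off-diagonal pair, and the members of each pair differ by two switches. We have to link the two pairs, with $e$ added.

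A matching $\nu$ of $H$ of odd weight has one cell in each corner block, and one \emph{minority} cell whose weight differs from that of the other three. Switch the two cells of $\nu$ that are not of the same kind, diagonal or off-diagonal, as the minority cell. This gives the matching of weight two through the minority cell.

Each cell $c$ of $H$ lies in four matchings of odd weight. They are obtained from one another by interchanging the two rows, or the two columns, or both, that do not meet the corner block of $c$. As all corner blocks are crossing, their other three cells run through all four triples of weights of the required parity. So three of these matchings have weight $1+2w(c)$, and their minority cells lie in the three other corner blocks, one in each. The fourth has $c$ as its minority cell.

For $c=(i,j)\in\nu$ put $t(c)=w(i,v)+w(u,j)$. Let $\nu_c$ be obtained from $\nu\cup\{e\}$ by switching $c$ and $e$. Its weight is $w(\nu)-w(c)+t(c)$. If this weight is $2$, then $\nu_c$ is two switches away from the matching of weight two through $e$ and the minority cell of $\nu$.

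Suppose $w(c)+t(c)=1$ for some $c$. The three matchings $\nu\ni c$ of weight $1+2w(c)$ give three members $\nu_c$ of $F_2$. These differ only within a $3\times3$ block, so they are $\approx$-equivalent. Minority cells of both kinds occur, so the two pairs are linked.

Otherwise $w(i,v)=w(u,j)$ for every zero $(i,j)$ of $H$. The zeros form a connected graph, so $t$ is identically $0$ or $2$. The cells of weight one exclude $t\equiv0$. Let $\nu$ and $\nu'$ be the matchings of weight one through $c=(1,2)$ and $c'=(1,4)$. Then $\nu_c$ and $\nu'_{c'}$ lie in $F_2$ and share the cell $(1,v)$ of weight one. They are $\approx$-equivalent by \eqref{eq:weightone}. Since $c$ is diagonal and $c'$ is off-diagonal, the two pairs are again linked.
\end{proof}

\begin{lemma}\label{lem:L}
Let $k>k_{\min}$. If $\sigma,\tau\in F_k$ differ by a loop of order $n\ge4$ on cells of weight zero, then $\sigma\approx\tau$.
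\end{lemma}

\begin{proof}
Write $\sigma=\alpha\cup\mu$ and $\tau=\beta\cup\mu$, where $\alpha$ and $\beta$ are the matchings of weight zero of the cyclic block $H$. Since $k>0$, we have $N\ge5$. We first treat two special cases.

\medskip\noindent
\emph{Case 1. A switch of value $-j<0$ takes $\mu$ to some $\mu'$.}

In $H_n$, switching $(1,1)$ with $(2,2)$ has value $1$, and switching $(1,1)$ with $(3,3)$ has value $2$. By symmetry, each of $\alpha,\beta$ is one switch away from a matching of $H$ of weight $j$. Call these $\alpha'$ and $\beta'$. Then $\sigma\approx\alpha'\cup\mu'$ and $\tau\approx\beta'\cup\mu'$. No move of $\cL$ applies to a matching of $H$ of weight $1$ or $2$: the only cycle of zeros spans all of $H$, and a loop on ones requires weight at least four. So Theorem \ref{th:basis}, applied to $H$, and Lemma \ref{lem:E} give $\alpha'\cup\mu'\approx\beta'\cup\mu'$.

\medskip\noindent
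\emph{Case 2. There are $(u,v)\in\mu$ and a column $j$ of $H$ with $w(u,v)=1$ and $w(u,j)=0$.}

Deleting $j$ from the cycle leaves a path $i_1j_1i_2\cdots j_{n-1}i_n$, where $(i_1,j)\in\alpha$ and $(i_n,j)\in\beta$. For $1\le t\le n$ let $\pi_t$ consist of $\mu\setminus\{(u,v)\}$, the cells $(u,j)$ and $(i_t,v)$, and the two \emph{runs}
\[
(i_s,j_s)\quad(1\le s<t),\qquad\qquad (i_{s+1},j_s)\quad(t\le s<n).
\]
Put $\pi_0=\sigma$ and $\pi_{n+1}=\tau$. Consecutive matchings differ by one switch, and each $\pi_t$ has weight $k$ or $k-1$. Switching two consecutive cells of a run has value $1$. For $1\le t\le n$ such a switch exists in $\pi_t$, because the runs have $n-1\ge3$ cells in total.

If $w(\pi_t)=k$, let $\kappa_t$ be the $\approx$-class of $\pi_t$. If $w(\pi_t)=k-1$, let $\kappa_t$ be the common class of the members of $F_k$ that are one switch away from $\pi_t$. Clearly $\kappa_t=\kappa_{t+1}$ if $\pi_t$ or $\pi_{t+1}$ has weight $k$.

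Suppose both have weight $k-1$. They share $t-1$ cells of the first run and $n-t-1$ cells of the second. If $n\ge5$, one of these numbers is at least two. The same switch of value $1$ can then be made in both, and the results differ by one switch. If $n=4$, make a switch within a run in each of them. The results differ only in the block with rows $i_1,\dots,i_4$ and columns $j_1,j_2,j_3,v$, where they have weight one, so \eqref{eq:weightone} applies. Hence $\kappa_t=\kappa_{t+1}$ in all cases, and $\sigma\approx\tau$.

\medskip\noindent
\emph{The general case.}

As $k>k_{\min}$, the zeros of $\sigma$ do not form a largest set of disjoint edges in the bipartite graph of zeros of $W$. By the theorem of \citet{Berge}, this graph contains an augmenting path $u_0v_1u_1\cdots u_{m-1}v_m$. That is, $(u_s,v_s)\in\sigma$ for $0<s<m$, and the cells of $\sigma$ in the row $u_0$ and in the column $v_m$ have weight one. We use induction on $m$.

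Let $(u_0,v_0)$ be the cell of $\sigma$ in the row $u_0$. It lies in $\mu$. If $v_1$ is a column of $H$, Case 2 applies. Otherwise let $(u,v_1)$ be the cell of $\mu$ in the column $v_1$. Switching it with $(u_0,v_0)$ has value $w(u,v_0)-1-w(u,v_1)\le0$. If the value is negative, Case 1 applies. If it is zero, then $w(u,v_1)=0$ and $w(u,v_0)=1$, so $m\ge2$ and $u=u_1$. Make this switch in both $\sigma$ and $\tau$. Their $\approx$-classes do not change, and $u_1v_2\cdots v_m$ is now a shorter augmenting path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:interior}]
By Theorem \ref{th:basis}, $F_k$ is connected by $\cB_1\cup\cL\cup\cE$. Outside the exceptional case, a step by $\cE$ requires $N\ge5$, and Lemma \ref{lem:E} replaces it. Lemma \ref{lem:L} replaces loops on zeros because $k>k_{\min}$. After complementation it replaces loops on ones because $k<k_{\max}$. So $F_k$ is a single $\approx$-class.
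\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have described the minimal Markov bases of the two-way subtable sum problem for all sets $S$. Moves of degree greater than four occur only as loops, and only for fibers in which $x(S)$ is extreme.

Theorem \ref{th:interior} is convenient for sampling, because $\cB_1(S)$ can be used without searching for chordless cycles. Its hypothesis can be checked by solving two transportation problems. It holds whenever $x(S)$ is not determined by the margins and some strictly positive real table has the observed sufficient statistic. We have not studied the mixing time of the resulting chain, nor the degrees of Gr\"obner bases for general $S$.

The linear degree bound is special to a single subtable. Let $a,b\ge2$ be coprime, and take two vertex-disjoint cycles of orders $a$ and $b$ in an $(a+b)\times(a+b)$ table. Let $S_1$ be the set of cells on neither cycle, and let $S_2$ consist of every second cell of each cycle. Prescribe margins $b$ on the first cycle and $a$ on the second, together with $x(S_1)=0$ and $x(S_2)=ab$. The tables of this fiber correspond to the integer solutions of $as+bt=ab$ with $0\le s\le b$ and $0\le t\le a$. There are exactly two, and their supports are disjoint. So with two subtables a move of degree $2ab$ can be indispensable.

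\end{document}
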